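\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}{Conjecture}
{\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\csm}{{c_{\mathrm{SM}}}}
\newcommand{\csmT}{{c^T_{\mathrm{SM}}}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Inv}{Inv}

\begin{document}
\title[CSM classes of Richardson cells]{Positivity of CSM classes of Richardson cells in right-angled Kac--Moody flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumar conjectured that the Chern--Schwartz--MacPherson (CSM) class of a Richardson cell in a flag manifold is a nonnegative combination of Schubert classes. We prove the analogue of this conjecture, in its torus equivariant form, for all flag varieties $G/P$ of symmetrizable Kac--Moody groups whose Weyl group is right-angled. There is no restriction on the cell, the Schubert class or the codimension, and the coefficients are given by a subtraction-free rule. The rule comes from a recursion valid in every Lie type, whose signs we determine. The original conjecture, which concerns groups of finite type, is not settled here.
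\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $X=G/B$ be a flag variety with Weyl group $W$, and denote by $X(v)^\circ$ and $Y(u)^\circ$ its Schubert cells and opposite Schubert cells. The \emph{Richardson cell} $R_{u,v}^\circ=X(v)^\circ\cap Y(u)^\circ$ is stable under a maximal torus $T$. Its equivariant Chern--Schwartz--MacPherson (CSM) class \cite{Mac,Oh} has a Schubert expansion
\begin{equation}\label{E:def}
\csmT(R^\circ_{u,v})=\sum_{w\in W} f_{u,v}^w\,[X(w)]_T,\qquad f_{u,v}^w\in H_T^*(pt).
\end{equation}
Setting the equivariant parameters to zero gives the ordinary CSM class. The following conjecture, posed independently by Kumar \cite{Ku2} and by Xiong, is recorded by Aluffi, Mihalcea, Sch\"urmann and Su in their list of positivity problems \cite[\S 8]{AMSS2}.

\begin{conj}[Kumar]\label{conj:K}
If $G$ is a complex semisimple group, then $f_{u,v}^w(0)\ge 0$ for all $u,v,w\in W$.
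\end{conj}

The conjecture contains the positivity of the Schubert structure constants, which form the top dimensional part of \eqref{E:def}. Summed over $u$, it gives the positivity of CSM classes of Schubert cells, proved in \cite{AMSS1}. It also implies the sign alternation of Euler characteristics of triple intersections of Schubert cells, since proved by Sch\"urmann, Simpson and Wang \cite{SSW}.

Kumar shows that $f_{u,v}^w(0)=0$ unless $\ell(u)+\ell(v)+\ell(w)$ is even, and reports computer verifications for $\mathrm{SL}_5$ and in rank two. In type A, Fan, Guo and Xiong \cite{FGX} prove positivity for Schubert classes of hook shape, as well as a weaker monomial positivity. The nonnegativity conjecture of Fomin and Kirillov \cite{FK} would have implied the full statement in type A, but it has been disproved \cite{CE}.

The expansion \eqref{E:def} makes sense for Kac--Moody groups, because $R^\circ_{u,v}$ lies in the projective variety $X(v)$. In this paper $G$ is any symmetrizable Kac--Moody group. We first give a recursion for the coefficients. For $x\in W$, let $\Inv(x)$ be the set of positive real roots $\beta$ such that $x\beta<0$.

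\begin{theorem}\label{thm:rec}
We have $f_{u,\id}^w=\delta_{u,\id}\,\delta_{w,\id}$. Let $v=xs_i$ with $x<v$. If $ws_i>w$, then $f_{u,v}^w=f_{us_i,x}^w$. If $ws_i<w$, then
\[
f_{u,v}^w=f_{us_i,x}^w+f_{u,x}^{ws_i}+(x\alpha_i)\,f_{us_i,x}^{ws_i}
-\sum_{\beta\in\Inv(x)}\langle\alpha_i,\beta^\vee\rangle\, f_{us_i,\,xs_\beta}^{ws_i}.
\]
\end{theorem}

Denote by $m_{ij}$ the order of $s_is_j$. Call the node $i$ \emph{right-angled} if $m_{ij}\in\{2,\infty\}$ for every $j\neq i$. Call $W$ right-angled if all its nodes are. In terms of the Cartan matrix, this means that $a_{ij}a_{ji}\notin\{1,2,3\}$ for $i\ne j$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $w\in W$ be a product of simple reflections at right-angled nodes. Then, for all $u,v\in W$, the coefficient $f_{u,v}^w$ is a polynomial in the simple roots with nonnegative integer coefficients.

In particular, if $W$ is right-angled, then the equivariant CSM class of every Richardson cell in $G/B$, and in every $G/P$, is Schubert positive.
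\end{theorem}

The theorem applies, for instance, to all irreducible Kac--Moody groups of rank two and infinite type, and to the groups of arbitrary rank whose Weyl group is a free product of groups of order two. The proof shows that no term of the recursion is negative, so it gives an explicit rule (Corollary~\ref{cor:rule}).

We emphasize that this falls short of Conjecture~\ref{conj:K}. A finite irreducible Weyl group of rank at least two has no right-angled node, and the recursion then has negative terms. We explain in \S\ref{s:finite} exactly where they come from.

The argument builds on earlier work. The Demazure--Lusztig recursion for CSM classes of Schubert cells is due to Aluffi and Mihalcea \cite{AM}, and the Chevalley formula to Su \cite{Su} and \cite{AMSS1}. The idea of combining the right Weyl group action with a Chevalley formula is Knutson's \cite{Kn}, and Theorem~\ref{thm:rec} is a CSM deformation of a recurrence of his type. The closest positivity result is that of Berenstein and Richmond \cite{BR}, whose formula for the Schubert structure constants is nonnegative when $a_{ij}a_{ji}\geq 4$ for all $i\neq j$. Theorem~\ref{thm:main} allows commuting generators, and treats all the lower dimensional terms of the CSM class.

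\section{Preliminaries}
\subsection{Schubert data}
Fix a symmetrizable generalized Cartan matrix $(a_{ij})$ and the associated complex Kac--Moody group $G$, with opposite Borel subgroups $B,B^-$ and maximal torus $T$. Our reference is \cite{Ku1}. The simple roots $\alpha_i$ are linearly independent, and a real root $\beta$ has a coroot $\beta^\vee$ and a reflection $s_\beta$. The set $\Inv(x)$ has $\ell(x)$ elements, and $xs_\beta<x$ for each $\beta\in\Inv(x)$.

The flag variety $X=G/B$ is the union of the projective Schubert varieties $X(v)=\overline{BvB/B}$. We put $X(v)^\circ=BvB/B$ and $Y(u)^\circ=B^-uB/B$. The $T$-fixed points are the points $e_x=xB/B$ for $x\in W$, and $e_x$ is the only fixed point in either $X(x)^\circ$ or $Y(x)^\circ$.

Let $S=H_T^*(pt)$, with fraction field $Q$. Signs are chosen so that the tangent weight of $X(s_i)\simeq\mathbb P^1$ at $e_{s_i}$ is $\alpha_i$. The equivariant homology $H^T_*(X)$ is the direct limit of the groups $H_*^T(X(v))$. It is a free $S$-module with basis $[X(w)]_T$. By localization \cite{EG}, it embeds in
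\[
\mathcal H:=H_*^T(X)\otimes_SQ=\bigoplus_{x\in W}Q\,[e_x].
\]
A function $g:W\to Q$ acts on $\mathcal H$ by $g\cdot[e_x]=g(x)[e_x]$, and pairs with it by $\langle g,[e_x]\rangle=g(x)$. The Schubert class $\sigma_w$ is the function determined by $\langle\sigma_w,[X(v)]_T\rangle=\delta_{v,w}$. A weight $\lambda$ determines the function $\widehat\lambda(x)=x\lambda$.

\subsection{Localization of CSM classes}
Let $Z$ be a quasi-projective variety with a linearized $T$-action and finitely many fixed points, and let $\Omega\subseteq Z$ be an invariant constructible set. Ohmoto's transformation \cite{Oh} commutes with proper push-forward, and sends $\one_M$ to $c^T(TM)\cap[M]_T$ when $M$ is nonsingular. In localized Borel--Moore homology we write
\[
\csmT(\Omega)=\sum_{z\in Z^T}m_z(\Omega)\,[z],\qquad m_z(\Omega)\in Q.
\]

\begin{lemma}\label{lem:mult}
The following hold:

(a) The multiplicity $m_z(\Omega)$ does not change under equivariant closed embeddings of $Z$, or under restriction to an invariant open neighborhood of $z$.

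(b) $m_{(z,z')}(\Omega\times\Omega')=m_z(\Omega)\,m_{z'}(\Omega')$.

(c) If $Z$ is projective, then $\sum_zm_z(\Omega)$ is the number of fixed points in $\Omega$.
\end{lemma}

\begin{proof}
The statement about closed embeddings is functoriality. By equivariant resolution of singularities, $\one_\Omega$ is an integer combination of functions $h_*\one_M$, with $M$ nonsingular and $h:M\to Z$ proper and equivariant. For such functions, compatibility with open restriction follows from base change, and (b) follows from the Whitney formula. For (c), push forward to a point. The sum equals $\chi(\Omega)$, and $\chi(\Omega)=\chi(\Omega^T)$.
\end{proof}

\subsection{The local product structure}
We use the following form of the Kazhdan--Lusztig lemma. It is due to Knutson, Woo and Yong \cite{KWY} in finite type; see Bao and He \cite{BH} for Kac--Moody groups.

\begin{lemma}\label{lem:product}
Let $\mathcal U_x=xB^-B/B$, an open neighborhood of $e_x$. There is a $T$-equivariant isomorphism $\mathcal U_x\simeq X(x)^\circ\times Y(x)^\circ$ which, for all $u,v$, identifies
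\[
X(v)^\circ\cap\mathcal U_x\simeq X(x)^\circ\times R^\circ_{x,v},
\qquad
R^\circ_{u,v}\cap\mathcal U_x\simeq R^\circ_{u,x}\times R^\circ_{x,v}.
\]
\end{lemma}

To describe the map, let $U$ and $U^-$ be the unipotent subgroups of $B$ and $B^-$. Each $g\in xU^-x^{-1}$ factors uniquely as $g=g_+g_-=g'_-g'_+$, with $g_+,g'_+\in U\cap xU^-x^{-1}$ and $g_-,g'_-\in U^-\cap xU^-x^{-1}$. The isomorphism sends $ge_x$ to $(g'_+e_x,\,g_-e_x)$. The first component lies in the $B^-$-orbit of $ge_x$, and the second in its $B$-orbit.

\section{Operators in equivariant homology}
\subsection{BGG and Demazure--Lusztig operators}
Define $Q$-linear operators on $\mathcal H$ by
\begin{equation}\label{E:ops}
\partial_i[e_x]=\frac{[e_{xs_i}]-[e_x]}{x\alpha_i},\qquad
\cT_i[e_x]=\frac{1+x\alpha_i}{x\alpha_i}\,[e_{xs_i}]-\frac{1}{x\alpha_i}\,[e_x].
\end{equation}
A direct calculation gives $\partial_i^2=0$ and $\cT_i^2=\id$. On functions $g:W\to Q$ we put
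\[
(s_ig)(x)=g(xs_i),\qquad (\partial_ig)(x)=\frac{g(xs_i)-g(x)}{x\alpha_i}.
\]
Then $\langle\partial_ig,\gamma\rangle=\langle g,\partial_i\gamma\rangle$ for $\gamma\in\mathcal H$, and
\begin{equation}\label{E:si}
s_ig=g+\widehat{\alpha_i}\,\partial_ig.
\end{equation}

Write $C_v=\csmT(X(v)^\circ)$. The next proposition is known in finite type \cite{AM}. We include a proof which covers the Kac--Moody case.

\begin{prop}\label{prop:DL}
The following hold:

(a) $\cT_iC_v=C_{vs_i}$ for all $v\in W$, and the classes $C_v$ form a $Q$-basis of $\mathcal H$.

(b) $\partial_i\sigma_w=\sigma_{ws_i}$ if $ws_i<w$, and $\partial_i\sigma_w=0$ otherwise.
\end{prop}

\begin{proof}
Choose a reduced word $v=s_{i_1}\cdots s_{i_m}$, and let $\theta:Z\to X(v)$ be the Bott--Samelson resolution. The complement of $Z^\circ=\theta^{-1}(X(v)^\circ)$ is a simple normal crossing divisor $D_1\cup\dots\cup D_m$, and $\theta$ maps $Z^\circ$ isomorphically onto $X(v)^\circ$.

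The fixed points of $Z$ are indexed by $\epsilon\in\{0,1\}^m$. Put $x_j=s_{i_1}^{\epsilon_1}\cdots s_{i_j}^{\epsilon_j}$, with $x_0=\id$. The point $\epsilon$ maps to $e_{x_m}$, and its tangent weights are $\tau_j=-x_j\alpha_{i_j}$. It lies on $D_j$ exactly when $\epsilon_j=0$, and then $\tau_j$ is the normal weight of $D_j$. Inclusion--exclusion over the nonsingular intersections of the $D_j$ gives
\[
m_\epsilon(Z^\circ)=\prod_{\epsilon_j=1}\frac{1+\tau_j}{\tau_j}\prod_{\epsilon_j=0}\frac1{\tau_j}.
\]
Here $\tau_j=x_{j-1}\alpha_{i_j}$ if $\epsilon_j=1$, and $\tau_j=-x_{j-1}\alpha_{i_j}$ if $\epsilon_j=0$. Pushing forward and comparing with \eqref{E:ops}, we find $C_v=\cT_{i_m}\cdots\cT_{i_1}[e_{\id}]$. This proves $\cT_iC_v=C_{vs_i}$ when $vs_i>v$, and the other case follows from $\cT_i^2=\id$. The class $C_v$ involves only the $[e_x]$ with $x\le v$, and the coefficient of $[e_v]$ is $\prod_j(1+\tau_j)/\tau_j\neq0$. Hence the $C_v$ form a basis.

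The same calculation for $[Z]_T$, whose multiplicity at $\epsilon$ is $\prod_j\tau_j^{-1}$, gives $[X(v)]_T=\partial_{i_m}\cdots\partial_{i_1}[e_{\id}]$. Thus $\partial_i[X(v)]_T$ equals $[X(vs_i)]_T$ if $vs_i>v$, and $0$ otherwise. Part (b) follows by adjointness.
\end{proof}

\subsection{The Chevalley formula}
\begin{lemma}\label{lem:comm}
For every $g:W\to Q$ and $\gamma\in\mathcal H$,
\[
g\cdot\cT_i\gamma=\cT_i\bigl((s_ig)\cdot\gamma\bigr)+(\partial_ig)\cdot\gamma.
\]
\end{lemma}

\begin{proof}
For $\gamma=[e_x]$, both sides equal
$\frac{1+x\alpha_i}{x\alpha_i}\,g(xs_i)[e_{xs_i}]-\frac{g(x)}{x\alpha_i}[e_x]$.
\end{proof}

\begin{prop}[cf.~\cite{Su,AMSS1}]\label{prop:chev}
For every weight $\lambda$ and every $v\in W$,
\[
\widehat\lambda\cdot C_v=(v\lambda)\,C_v-\sum_{\beta\in\Inv(v)}\langle\lambda,\beta^\vee\rangle\,C_{vs_\beta}.
\]
\end{prop}

\begin{proof}
The formula is clear for $v=\id$. Let $v=xs_i$ with $x<v$. We have $s_i\widehat\lambda=\widehat{s_i\lambda}$ and $\partial_i\widehat\lambda=-\langle\lambda,\alpha_i^\vee\rangle$. By Lemma~\ref{lem:comm} and induction on the length,
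\[
\widehat\lambda\cdot C_v=(xs_i\lambda)\,C_v-\sum_{\beta\in\Inv(x)}\langle s_i\lambda,\beta^\vee\rangle\,C_{xs_\beta s_i}-\langle\lambda,\alpha_i^\vee\rangle\, C_x.
\]
The claim follows because $\Inv(v)=s_i\Inv(x)\sqcup\{\alpha_i\}$ and $xs_\beta s_i=vs_{s_i\beta}$.
\end{proof}

\section{CSM classes of Richardson cells}
\subsection{The coefficients as structure constants}
In finite type, the next statement follows from Sch\"urmann's transversality formula and the orthogonality of CSM and Segre classes; see \cite{Ku2,AMSS1}. The proof below uses only Lemma~\ref{lem:product}, so it applies to the ind-variety $X$.

\begin{prop}\label{prop:struct}
For all $v,w\in W$, we have $\sigma_w\cdot C_v=\sum_u f_{u,v}^w\,C_u$.
\end{prop}

\begin{proof}
Write $m_x$ for the multiplicity at $e_x$. We saw in the proof of Proposition~\ref{prop:DL} that $m_x(X(x)^\circ)\neq0$. Define a function $\psi^u:W\to Q$ by
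\[
\psi^u(x)=\frac{m_x(R^\circ_{u,x})}{m_x(X(x)^\circ)}.
\]
For $x\le v$, the isomorphism of Lemma~\ref{lem:product} restricts to an isomorphism of varieties
\[
X(v)\cap\mathcal U_x\simeq X(x)^\circ\times\bigl(X(v)\cap Y(x)^\circ\bigr).
\]
Parts (a) and (b) of Lemma~\ref{lem:mult} then give
\[
m_x(R^\circ_{u,v})=m_x(R^\circ_{u,x})\,m_x(R^\circ_{x,v}),\qquad
m_x(X(v)^\circ)=m_x(X(x)^\circ)\,m_x(R^\circ_{x,v}).
\]
For $x\not\le v$ both left-hand sides vanish. Therefore
\begin{equation}\label{E:psi}
\csmT(R^\circ_{u,v})=\psi^u\cdot C_v.
\end{equation}

The cell $R^\circ_{u,v}$ contains one fixed point if $u=v$, and none otherwise. By Lemma~\ref{lem:mult}(c) and \eqref{E:psi}, it follows that $\langle\psi^u,C_v\rangle=\delta_{u,v}$. Thus pairing with $\psi^u$ extracts the coefficient of $C_u$. Finally,
\[
f_{u,v}^w=\langle\sigma_w,\psi^u\cdot C_v\rangle=\langle\psi^u,\sigma_w\cdot C_v\rangle,
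\]
which proves the claim.
\end{proof}

\subsection{The recursion}
\begin{proof}[Proof of Theorem~\ref{thm:rec}]
The initial condition holds because $R^\circ_{u,\id}$ is the point $X(\id)$ for $u=\id$, and is empty otherwise.

Let $v=xs_i$ with $x<v$, so that $C_v=\cT_iC_x$. By Lemma~\ref{lem:comm} and \eqref{E:si},
\[
\sigma_w\cdot C_v=\cT_i\bigl(\sigma_w\cdot C_x+(\partial_i\sigma_w)\cdot\widehat{\alpha_i}\cdot C_x\bigr)+(\partial_i\sigma_w)\cdot C_x.
\]
If $ws_i>w$, then $\partial_i\sigma_w=0$ and only the first term remains. If $ws_i<w$, then $\partial_i\sigma_w=\sigma_{ws_i}$. Expanding $\widehat{\alpha_i}\cdot C_x$ by Proposition~\ref{prop:chev}, we obtain
\[
\sigma_w\cdot C_v=\cT_i\Bigl(\sigma_w\cdot C_x+(x\alpha_i)\,\sigma_{ws_i}\cdot C_x-\sum_{\beta\in\Inv(x)}\langle\alpha_i,\beta^\vee\rangle\,\sigma_{ws_i}\cdot C_{xs_\beta}\Bigr)+\sigma_{ws_i}\cdot C_x.
\]
By Proposition~\ref{prop:DL}(a), the coefficient of $C_u$ in $\cT_i\gamma$ is the coefficient of $C_{us_i}$ in $\gamma$. In both cases the theorem follows by taking the coefficient of $C_u$ and applying Proposition~\ref{prop:struct}.
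\end{proof}

\section{Positivity}
\subsection{Signs of inversions}
In Theorem~\ref{thm:rec} the root $x\alpha_i$ is positive, since $xs_i>x$. So the only possible negative terms come from inversions $\beta$ with $\langle\alpha_i,\beta^\vee\rangle>0$.

\begin{prop}\label{prop:sign}
Let $xs_i>x$ and $\beta\in\Inv(x)$.

(a) If $\langle\alpha_i,\beta^\vee\rangle>0$, then $s_is_\beta$ has order $3$, $4$ or $6$.

(b) If the node $i$ is right-angled, then $\langle\alpha_i,\beta^\vee\rangle\le0$.
\end{prop}

\begin{proof}
Since $x\alpha_i>0>x\beta$, the roots $\alpha_i$ and $\beta$ are linearly independent. Put $p=\langle\alpha_i,\beta^\vee\rangle$ and $q=\langle\beta,\alpha_i^\vee\rangle$, and assume that $p>0$. Both integers are positive multiples of the invariant inner product $(\alpha_i,\beta)$, so $q>0$. The group $D=\langle s_i,s_\beta\rangle$ acts on the plane spanned by $\beta$ and $-\alpha_i$ as the Weyl group of a rank two root system. This system has simple roots $\beta$ and $-\alpha_i$, and off-diagonal Cartan entries $-p$ and $-q$. Its real roots are real roots of $G$.

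Suppose that $pq\ge4$. Then this system has infinitely many real roots of the form
\[
\gamma=m\beta-n\alpha_i,\qquad m\ge1,\quad n\ge0.
\]
Some simple root other than $\alpha_i$ occurs in $\beta$, and hence in $\gamma$, with positive coefficient. Therefore $\gamma$ is a positive root of $G$. On the other hand, $x\gamma=m\,x\beta-n\,x\alpha_i$ is negative. So all these roots belong to the finite set $\Inv(x)$, a contradiction.

Thus $pq\in\{1,2,3\}$. In this case the weight space is the direct sum of the plane and of the common kernel of $\alpha_i^\vee$ and $\beta^\vee$, on which $D$ acts trivially. It follows that $s_is_\beta$ has order $3$, $4$ or $6$ in $W$. This proves (a).

For (b), let $i$ be right-angled and suppose that $p>0$. By (a), the group $D$ is finite and nonabelian. By a theorem of Tits \cite[Ch.~V, \S4, Ex.~2]{Bou}, there are $g\in W$ and a finite standard parabolic subgroup $W_J$ such that $gDg^{-1}\subseteq W_J$. The reflection $gs_ig^{-1}$ lies in $W_J$, so it is conjugate in $W_J$ to some $s_j$ with $j\in J$.

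No $m_{ik}$ with $k\ne i$ is odd. Hence there is a homomorphism $W\to\{\pm1\}$ sending $s_i$ to $-1$ and every other simple reflection to $1$. This forces $j=i$. As $W_J$ is finite, $m_{ik}=2$ for all $k\in J\setminus\{i\}$, so $s_i$ is central in $W_J$. Then $gs_ig^{-1}=s_i$ commutes with $gs_\beta g^{-1}$, and $D$ is abelian. This contradiction proves (b).
\end{proof}

\subsection{The positive rule}
\begin{proof}[Proof of Theorem~\ref{thm:main} for $G/B$]
Let $W'$ be the standard parabolic subgroup generated by the simple reflections at right-angled nodes. We show by induction on $\ell(v)$ that $f_{u,v}^w$ is a polynomial in the simple roots with nonnegative integer coefficients, for all $u\in W$ and $w\in W'$. This is clear for $v=\id$.

Otherwise write $v=xs_i$ with $x<v$. If $ws_i>w$, then $f_{u,v}^w=f_{us_i,x}^w$ and we are done. If $ws_i<w$, then $s_i$ occurs in a reduced word for $w$. So $i$ is right-angled and $ws_i\in W'$. In the second formula of Theorem~\ref{thm:rec}, the root $x\alpha_i$ is positive, and the integers $-\langle\alpha_i,\beta^\vee\rangle$ are nonnegative by Proposition~\ref{prop:sign}(b). The elements $x$ and $xs_\beta$ are shorter than $v$, so the induction hypothesis applies to every term.
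\end{proof}

Unwinding the recursion gives an explicit formula. Choose a right descent $s_i$ of each $v\ne\id$, and put $x=vs_i$. Define a weighted directed graph on the triples $(u,v,w)\in W^3$ as follows. From each triple with $v\neq\id$ there is an arrow
\[
(u,v,w)\longrightarrow(us_i,x,w)\quad\text{of weight }1.
\]
If $ws_i<w$, there are in addition the arrows
\begin{align*}
(u,v,w)&\longrightarrow(u,x,ws_i)&&\text{of weight }1,\\
(u,v,w)&\longrightarrow(us_i,x,ws_i)&&\text{of weight }x\alpha_i,\\
(u,v,w)&\longrightarrow(us_i,xs_\beta,ws_i)&&\text{of weight }|\langle\alpha_i,\beta^\vee\rangle|,\ \text{ for each }\beta\in\Inv(x).
\end{align*}
The weight of a path is the product of the weights of its arrows.

\begin{corol}\label{cor:rule}
If $W$ is right-angled, then $f_{u,v}^w$ is the sum of the weights of all paths from $(u,v,w)$ to $(\id,\id,\id)$. The non-equivariant coefficient $f_{u,v}^w(0)$ is obtained by omitting the arrows weighted by roots.
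\end{corol}

\begin{proof}
By Proposition~\ref{prop:sign}(b), the sum over paths satisfies the recursion and the initial condition of Theorem~\ref{thm:rec}.
\end{proof}

\begin{example}
For $\mathbb P^1$, the rule gives
\[
\csmT(R^\circ_{\id,s})=[X(s)]_T,\qquad \csmT(R^\circ_{s,s})=[X(\id)]_T+\alpha\,[X(s)]_T.
\]
Their sum is $\csmT(X(s)^\circ)=(1+\alpha)[X(s)]_T+[X(\id)]_T$.
\end{example}

\begin{example}\label{ex:rank2}
In rank two, put $a=-\langle\alpha_1,\alpha_2^\vee\rangle$ and $b=-\langle\alpha_2,\alpha_1^\vee\rangle$, and assume that $ab\ge2$. For $x=s_1s_2s_1$ and $i=2$, the elements $xs_\beta$ are $s_1s_2$, $\id$ and $s_2s_1$. The corresponding integers $-\langle\alpha_2,\beta^\vee\rangle$ are
\[
b,\qquad ab-2,\qquad b(ab-3).
\]
The recursion gives the non-equivariant classes
\begin{align*}
\csm(R^\circ_{\id,s_1s_2s_1})&=[X(s_1s_2s_1)]+a\,[X(s_1)]+[X(s_2)],\\
\csm(R^\circ_{\id,s_1s_2s_1s_2})&=[X(s_1s_2s_1s_2)]+\bigl(a+b+b(ab-3)\bigr)[X(s_1s_2)]+b\,[X(s_2s_1)].
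\end{align*}
For affine $\mathrm{SL}_2$ we have $a=b=2$, and the last two coefficients are $6$ and $2$.
\end{example}

\subsection{The parabolic case}
Let $P$ be a standard parabolic subgroup with Weyl group $W_P$, and let $\pi:G/B\to G/P$ be the projection. Denote by $W^P$ the set of minimal length representatives of $W/W_P$. The next statement completes the proof of Theorem~\ref{thm:main}.

\begin{prop}
For $u,v\in W^P$,
\[
\csmT\bigl(X(vW_P)^\circ\cap Y(uW_P)^\circ\bigr)=\sum_{w\in W^P}\Bigl(\sum_{u'\in uW_P}f_{u',v}^w\Bigr)[X(wW_P)]_T.
\]
\end{prop}

\begin{proof}
The map $\pi$ restricts to an isomorphism $X(v)^\circ\to X(vW_P)^\circ$. The preimage of $Y(uW_P)^\circ$ is the disjoint union of the cells $Y(u')^\circ$ with $u'\in uW_P$. Hence the class on the left is $\sum_{u'}\pi_*\csmT(R^\circ_{u',v})$, where only the finitely many $u'\le v$ contribute. Finally, $\pi_*[X(w)]_T$ equals $[X(wW_P)]_T$ for $w\in W^P$, and vanishes otherwise.
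\end{proof}

\section{The obstruction in finite type}\label{s:finite}
The hypothesis of Proposition~\ref{prop:sign}(b) cannot be weakened.

\begin{prop}
The node $i$ is right-angled if and only if $\langle\alpha_i,\beta^\vee\rangle\le0$ whenever $xs_i>x$ and $\beta\in\Inv(x)$.
\end{prop}

\begin{proof}
One implication is Proposition~\ref{prop:sign}(b). Conversely, suppose that $m_{ij}\in\{3,4,6\}$ for some $j$. Choose $x$ so that $xs_i$ is the longest element of $\langle s_i,s_j\rangle$. Then $\Inv(x)$ consists of all positive roots of this rank two subsystem other than $\alpha_i$. In particular it contains $\beta=s_i\alpha_j$, and $\langle\alpha_i,\beta^\vee\rangle=-\langle\alpha_i,\alpha_j^\vee\rangle>0$.
\end{proof}

Thus the weights in Theorem~\ref{thm:rec} are all nonnegative precisely when $W$ is right-angled. The first negative weights already affect the answer in type $B_2$: in Example~\ref{ex:rank2} with $ab=2$, the term $b(ab-3)$ is negative, although the full coefficient $a+b+b(ab-3)=a$ is positive.

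\begin{remark}
The negative terms occur in pairs with positive ones. Suppose that $\beta\in\Inv(x)$ and $p=\langle\alpha_i,\beta^\vee\rangle>0$. The argument in Proposition~\ref{prop:sign} shows that $s_i\beta=\beta-q\alpha_i$ also belongs to $\Inv(x)$. The two roots contribute
\[
p\,\bigl(f^{ws_i}_{us_i,\,xs_{s_i\beta}}-f^{ws_i}_{us_i,\,xs_\beta}\bigr)
\]
to $f_{u,v}^w$. A proof of Conjecture~\ref{conj:K} along these lines would have to bound the sum of these differences by the remaining terms of the recursion. We do not have such a bound, and the conjecture remains open.
\end{remark}

\end{document}
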